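# The dimensional crossover conjecture for percolation in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider bond percolation on $\mathbb Z^d\times\mathbb Z^s$ with parameter $p<p_c(\mathbb Z^d)$ in the $\mathbb Z^d$ directions and $q$ in the $\mathbb Z^s$ directions. We prove, for all $d,s\ge1$, that the critical value of $q$ is within a constant factor of the inverse susceptibility of $\mathbb Z^d$. This settles a conjecture of Sanchis and Silva and gives the scaling relation $\psi=\gamma$ for the crossover exponent in every dimension. For $d=2$, two layers suffice.

## 1. Results

Open the edges of $\mathbb Z^d\times\mathbb Z^s$ independently, with probability $p$ if they are parallel to $\mathbb Z^d$ and with probability $q$ otherwise. Let $\theta(p,q)$ be the probability that the origin is in an infinite cluster, and let $q_c(p)=\sup\{q\in[0,1]:\theta(p,q)=0\}$. Let $\chi(p)$ be the mean size of the cluster of the origin in a single layer $\mathbb Z^d$. The crossover exponent $\psi$ and the susceptibility exponent $\gamma$ are defined, when they exist, by
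$$q_c(p)=(p_c-p)^{\psi+o(1)},\qquad \chi(p)=(p_c-p)^{-\gamma+o(1)}\qquad\text{as }p\uparrow p_c=p_c(\mathbb Z^d).$$

Whether $\psi=\gamma$ was debated by Redner and Stanley [RS] and by Redner and Coniglio [RC]. Sanchis and Silva conjectured this identity, and also the stronger bound $q_c(p)\le C/\chi(p)$. These are Conjectures 1 and 2 in both [SS] and [GSS].

**Previous results.**

- Sanchis and Silva [SS] proved $q_c\ge 1/(2s\chi)$ for all $d$, and the conjectured upper bound for $d=1$. For $d=s=1$, Kesten [K1] had shown that $q_c=1-p$.
- Gomes, Sanchis and Silva [GSS] proved $q_c\le 8d^2(p_c-p)$ near $p_c$. With the lace expansion [HS, FH], this gives both conjectures for $d\ge11$ and for sufficiently spread-out finite-range models with $d>6$.

To my knowledge the nearest-neighbour problem was open for every $2\le d\le10$. For $2\le d\le5$ the linear bound is expected to have the wrong exponent.

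**Theorem 1.** *For every $d\ge1$ there is $C_d<\infty$ such that, for all $s\ge1$ and $p<p_c(\mathbb Z^d)$,*
$$\frac1{2s\,\chi(p)}\le q_c(p)\le\frac{C_d}{\chi(p)}.$$
*In particular, $\psi$ exists if and only if $\gamma$ does, and then $\psi=\gamma$ for every $s$.*

The new part is the upper bound. By monotonicity it suffices to treat $s=1$. For $d=1$ it holds because $\chi=(1+p)/(1-p)$. For $d\ge2$ it follows from the next two theorems.

**Theorem 2.** *Let $d\ge3$. In each layer of $\mathbb Z^d\times\mathbb Z$, open each pair $\{x,y\}$ independently with probability $p(y-x)$, where $p(\cdot)$ is any function invariant under permutations and sign changes of the coordinates. Let $K$ be the cluster of the origin within its layer, and suppose $\chi=\mathbb E|K|<\infty$. Open the vertical edges independently with probability $q$. If $q\chi\ge C_d$, then the origin percolates with probability at least*
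$$c_d\left(\chi^3/\mathbb E|K|^3\right)^{1/2}>0 .$$
*The constants depend only on $d$.*

Theorem 2 includes infinite-range models, to which the method of [GSS] does not apply.

**Theorem 3.** *There is $C<\infty$ such that nearest-neighbour percolation on $\mathbb Z^2\times\{0,1\}$ has an infinite cluster whenever $p<1/2$ and $q\chi(p)\ge C$.*

The authors of [GSS] ask whether, for $2\le d\le5$, finitely many layers give a crossover exponent smaller than $\gamma$. Theorem 3 shows that they do not when $d=2$. We do not settle that question for $d=3,4,5$, and we do not prove that $\gamma$ exists.

**Method.** For Theorem 2 we apply the second moment method to weighted paths that climb one layer at a time, as is classical in oriented percolation [CD]. Two such paths attract each other when they use the same cluster. For uniform weights, Gladkov's inequality bounds this attraction by a constant times the Dirichlet form of the underlying random walk, but the constant is not small. The main idea is to reweight clusters so that many different volume scales contribute equally. The attraction then averages out. No information about critical behaviour is needed. Theorem 3 has a separate planar proof.

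**Notation.** We write $|x|$ for the sup norm, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $\ell^2(\mathbb Z^d)$, and $\delta=\mathbf 1_{\{0\}}$. Within a layer, $K_x$ is the cluster of $x$ and $K=K_0$. The probability that $x_1,\dots,x_n$ lie in one cluster is $\tau(x_1,\dots,x_n)$, and $\tau(u)=\tau(0,u)$. If $\chi<\infty$, all moments of $|K|$ are finite [AN]. Constants $c,C$ depend only on $d$ unless indicated. We use the Harris–FKG and BK inequalities freely.

## 2. Two connectivity estimates

Inequality (1) below is due to Gladkov [G]. Inequality (2) is a form of Hutchcroft's extension [H, Theorem II.3.1]. We include the argument for completeness.

**Lemma 4.** *For independent bond percolation on any countable graph, with arbitrary edge probabilities,*
$$\tau(x,y,z)^2\le8\,\tau(x,y)\tau(y,z)\tau(x,z),\tag{1}$$
$$\tau(x,y,z,w)\le12\left(\sqrt{A_1A_2}+\sqrt{A_1A_3}+\sqrt{A_2A_3}\right),\tag{2}$$
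*where $A_1=\tau(x,y)\tau(z,w)$, $A_2=\tau(x,z)\tau(y,w)$ and $A_3=\tau(x,w)\tau(y,z)$.*

*Proof.* By exhaustion we may assume that the graph is finite.

*A BK inequality for explorations.* Suppose an algorithm reveals a set $S$ of edges of a configuration $\omega$, one at a time. Let $\omega'$ agree with $\omega$ on $S$ and with an independent copy $\eta$ elsewhere. For increasing events $A,B$, let $E$ be the event that $A$ has an open witness in $\omega$ and $B$ has one in $\omega'$, with no edge of $S$ in both. We claim that
$$\mathbb P(E)\le\mathbb P(A)\mathbb P(B).\tag{3}$$

Define $E_n$ in the same way using only the first $n$ revealed edges, so $\mathbb P(E_0)=\mathbb P(A)\mathbb P(B)$. Condition on the first $n$ steps, which determine the next edge $e$, and on $\omega,\eta$ off $e$. If $E_{n+1}$ has witnesses avoiding $e$, then $E_n$ holds. Otherwise $E_{n+1}$ requires $\omega(e)=1$, and exactly one witness uses $e$. The same witnesses give $E_n$ whenever $\omega(e)=1$, or whenever $\eta(e)=1$, according to which of them uses $e$. Thus $\mathbb P(E_{n+1})\le\mathbb P(E_n)$, which proves (3).

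*Depth-first search.* Let $V$ be a set of three or four vertices and fix $a\in V$. Run a depth-first search of the open cluster of $a$. Stop as soon as all but one vertex of $V$ have been visited, and let $F_z$ be the event that this happens with $z$ left over. On $F_z$, let $b$ be the last vertex visited and let $\Gamma$ be the path from $a$ to $b$ in the search tree.

All edges from visited vertices outside $\Gamma$ to unvisited vertices have been revealed closed. So $z\leftrightarrow a$ if and only if an open path of unrevealed edges joins $z$ to $\Gamma$. By Cauchy–Schwarz,
$$\mathbb P(F_z,\ z\leftrightarrow a)^2\le\mathbb P(F_z)\,\mathbb P(F_z,\ z\leftrightarrow a\text{ in both }\omega\text{ and }\omega').$$
On the last event the two paths from $z$ reach $\Gamma$ at vertices $u$ and $u'$. Split the search tree at the later of these. This gives two edge-disjoint subtrees, one containing $a$ and the earlier vertex, the other containing $b$ and the later vertex. By (3),
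$$\tau(V)\le\sum_{z\in V\setminus\{a\}}\Big(\tau(V\setminus\{z\})\sum_{(U,W)}\tau(U\cup\{z\})\,\tau(W\cup\{z\})\Big)^{1/2},$$
where $(U,W)$ ranges over ordered partitions of $V\setminus\{z\}$ into two nonempty sets.

For $|V|=3$ this is (1). For $|V|=4$, inequality (1) bounds each of the six products by $8A_i\sqrt{A_jA_l}\le4A_i(A_j+A_l)$, where $\{i,j,l\}=\{1,2,3\}$ and each $i$ occurs twice. Hence $\tau(V)\le12(A_1A_2+A_1A_3+A_2A_3)^{1/2}$, which gives (2). If points coincide, (1) is trivial and (2) follows from (1). ∎

Until the end of Section 5 we work in the setting of Theorem 2.

We use a ghost field, as in [AB]. Colour each vertex green independently with probability $1-e^{-h}$, and join every green vertex to a new vertex $\star$. This is again independent bond percolation. Let $\tau_h(u)$ be the probability that $0$ and $u$ are connected in the enlarged graph, and put
$$M(h)=\mathbb P(0\leftrightarrow\star)=\mathbb E\big[1-e^{-h|K|}\big].$$
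The function $\tau_h$ increases with $h$ and satisfies $\tau_h\ge\tau$. By FKG, $\tau_h\ge M(h)^2$.

**Lemma 5.** *For $0<h\le1$, $\ \sum_u\big(\tau_h(u)-M(h)^2\big)\le4M(h)/h$.*

*Proof.* Write $M=M(h)$. We have
$$\tau_h(u)=\mathbb P(u\in K,\ 0\not\leftrightarrow\star)+\mathbb P(0\leftrightarrow\star,\ u\leftrightarrow\star).$$
The first term sums to $\mathbb E[|K|e^{-h|K|}]\le M/h$.

By BK, the second term is at most $M^2$ plus the probability that both connections occur but not edge-disjointly. In that case Menger's theorem gives an open edge $e$ whose removal separates both $0$ and $u$ from $\star$. In particular $u\in K$. If $e$ is incident to $\star$, then $K$ has exactly one green vertex. Otherwise $e$ is a bridge of $K$, with $0,u$ on one side and all green vertices of $K$ on the other.

Order $K$ by a depth-first search from $0$ that ignores the colours. The far side of any bridge is an interval in this order. So $K$ contains a green vertex, and $u$ precedes all green vertices, follows all of them, or is the only one. Given the percolation configuration, the expected number of such $u$ is at most
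$$\Big(1+2\sum_{i\ge1}e^{-hi}\Big)\big(1-e^{-h|K|}\big)\le\frac3h\big(1-e^{-h|K|}\big).$$
Take expectations. ∎

## 3. Bounds by a Dirichlet form

Assume $\chi>4$. The probability distribution $P=\tau/\chi$ has all the lattice symmetries, and we also write $P$ for convolution by it. Put $\nabla_zf=f(\cdot+z)-f$ and
$$\mathcal D(f)=\|f\|^2-\langle f,Pf\rangle=\tfrac12\sum_zP(z)\|\nabla_zf\|^2 .$$
Define
$$g=\sqrt P,\qquad\rho=g*g,\qquad F(r)=\sum_{|z|\ge r}P(z),\qquad H(u)=F(|u|/4).$$
In each term of $\rho(u)=\sum_yg(y)g(u-y)$, one argument has norm at least $|u|/2$. Cauchy–Schwarz therefore gives
$$\rho(u)\le1,\qquad\rho(u)^2\le4F(|u|/2)\le4H(u).\tag{4}$$

The next lemma is the only place where $d\ge3$ is used.

**Lemma 6.** *Let $f\in\ell^2(\mathbb Z^d)$.*

*(a) $\sum_uH(u)f(u)^2\le C\mathcal D(f)$.*

*(b) Suppose $0<\lambda<1/4$ and $\sum_z(P(z)-\lambda)_+\le1/4$. Then $\sum_{u\in U}f(u)^2\le C\mathcal D(f)$ for every set $U$ with $|U|\le1/\lambda$.*

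*Proof.* (a) Transience of $\mathbb Z^d$ gives $\varphi(0)^2\le C\sum_i\|\nabla_{e_i}\varphi\|^2$ for all $\varphi\in\ell^2$. Fix $z\ne0$ and let $r=|z|$. Apply this inequality on each coset of $2r\mathbb Z^d$. A coset has at most $5^d$ points of norm at most $4r$, so
$$\sum_{|u|\le4r}f(u)^2\le C\sum_i\|\nabla_{2re_i}f\|^2\le C\sum_{z'\in O(z)}\|\nabla_{z'}f\|^2 .$$
Here $O(z)$ is the orbit of $z$ under the lattice symmetries, and we used that each $2re_i$ is a sum of two elements of $O(z)$. Multiply by $P(z)$ and sum over $z\neq0$. The missing term $z=0$ affects only $H(0)$, and by at most a factor $2$, since $P(0)=1/\chi$.

(b) On the torus $\mathbb T^d$, with normalized Haar measure, let
$$N(\xi)=\big(1-\hat P(\xi)\big)^{1/2}=\Big(\tfrac12\sum_zP(z)\,|1-e^{i\xi\cdot z}|^2\Big)^{1/2}.$$
This function is subadditive and has the lattice symmetries. Let $A_\varepsilon=\{N\le\varepsilon\}$ and $I_\varepsilon=\{t\in\mathbb T:N(te_1)\le\varepsilon\}$.

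On $A_{1/2}$ the Fourier transform of $\min(P,\lambda)$ is at least $1/2$. So Parseval's identity gives $|A_{1/2}|\le4\lambda$. Since $I_{1/(2d)}^d\subset A_{1/2}$, we get $|I_{1/(2d)}|\le(4\lambda)^{1/d}<1$.

For nonempty compact subsets of the circle, the Raikov–Kneser inequality [Kn] states that $|I+I'|\ge\min(1,|I|+|I'|)$. For $\varepsilon\le1/(4d)$, the sum of $\lfloor1/(4d\varepsilon)\rfloor$ copies of $I_{2\varepsilon}$ lies in $I_{1/(2d)}$. Hence $|I_{2\varepsilon}|\le C\varepsilon\lambda^{1/d}$.

If $\xi\in A_\varepsilon$, then $2\xi_i\in I_{2\varepsilon}$ for every $i$, because $2\xi_ie_i$ is the sum of $\xi$ and a sign change of $\xi$. Doubling preserves Haar measure, so $|A_\varepsilon|\le|I_{2\varepsilon}|^d$. Thus $|A_\varepsilon|\le C\lambda\varepsilon^d$ for all $\varepsilon\le1/2$. As $d\ge3$,
$$\int_{A_{1/2}}N^{-2}\le C\lambda .$$

Write $f=f_{\rm low}+f_{\rm high}$ by restricting $\hat f$ to $A_{1/2}$ and to its complement. Since $\mathcal D(f)=\int N^2|\hat f|^2$, we have $\|f_{\rm high}\|^2\le4\mathcal D(f)$. By Cauchy–Schwarz, $\|f_{\rm low}\|_\infty^2\le C\lambda\mathcal D(f)$. These two bounds prove (b). ∎

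**Lemma 7.** *For even $f\ge0$ in $\ell^2$,*
$$R(f):=\chi^{-2}\sum_{u,v,y}f(u)f(v)\,\tau(0,u,y,y+v)\le C_1\mathcal D(f).$$

*Proof.* By (2),
$$\chi^{-2}\sum_y\tau(0,u,y,y+v)\le12\Big[g(u)g(v)\big(\rho(u-v)+\rho(u+v)\big)+w(u,v)\Big],$$
where $w(u,v)=\sum_yg(y)g(y-u)g(y+v)g(y+v-u)$. The kernel $w$ is symmetric (substitute $-y$ for $y$) and has row sums $\rho(u)^2$. Its quadratic form is therefore at most $\sum\rho^2f^2\le4\sum Hf^2$.

Since $f$ is even, the other two terms both give
$$S=\sum_{u,v}f(u)g(u)f(v)g(v)\rho(u-v).$$
For pairs with $|u|/2\le|v|\le2|u|$, use $\rho\le1$ and
$$2f(u)g(u)f(v)g(v)\le f(u)^2P(v)+f(v)^2P(u).$$
These pairs contribute at most $\sum Hf^2$.

For all other pairs, $|u-v|\ge\frac12\max(|u|,|v|)$. So (4) gives $\rho(u-v)\le2H(u)^{1/4}H(v)^{1/4}$, and these pairs contribute at most
$$2\Big(\sum fgH^{1/4}\Big)^2\le2\Big(\sum Hf^2\Big)\sum_{u:P(u)>0}\frac{P(u)}{\sqrt{F(|u|)}}\le4\sum Hf^2 .$$
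The last step uses $(F(r)-F(r+1))/\sqrt{F(r)}\le2\big(\sqrt{F(r)}-\sqrt{F(r+1)}\big)$. Now apply Lemma 6(a). ∎

## 4. Choosing the weights

### 4.1 Cluster kernels

A *cluster kernel* is a random matrix
$$X(x,y)=\frac{\phi(|K_x|)}{|K_x|}\,\mathbf 1(y\in K_x),$$
where $\phi\ge0$ is nondecreasing, $\phi(n)/n$ is bounded, and $\mathbb E\phi(|K|)=1$. Convex combinations of cluster kernels are cluster kernels. The basic example is $X_*(x,y)=\mathbf 1(y\in K_x)/\chi$, whose mean is $P$.

A cluster kernel is symmetric and positive semidefinite, with row sums $\phi_x:=\phi(|K_x|)$. Its mean $\bar X$ is a Markov convolution operator with spectrum in $[0,1]$. Writing $\mathcal D_X(f)=\|f\|^2-\langle f,\bar Xf\rangle$, we therefore have
$$\mathcal D_X(f)\le\|f\|^2,\qquad\|f\|^2-2\mathcal D_X(f)\le\|\bar Xf\|^2\le\|f\|^2-\mathcal D_X(f).\tag{5}$$

Second moments are governed by the kernel
$$T_X(u,v)=\sum_y\mathbb E[X(0,y)X(u,y+v)].$$
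It is symmetric by translation invariance. Its row sums are $1+\sigma_X(u)$, where $\sigma_X(u)=\operatorname{Cov}(\phi_0,\phi_u)$ is bounded, and nonnegative by FKG.

Let $\mathcal C$ be the cone of nonnegative, summable, positive-definite functions on $\mathbb Z^d$. Such functions are even. For $f\in\mathcal C$, and $Y$ in the linear span of cluster kernels and their means, put
$$Q_f(Y)=\sum_{u,y,y'}f(u)f(y'-y)\,\mathbb E[Y(0,y)Y(u,y')].$$
This sum converges absolutely and defines a **nonnegative** quadratic form in $Y$. Indeed, it is the limit, over growing boxes $\Lambda$, of
$$\frac1{|\Lambda|}\,\mathbb E\sum_{x,x'\in\Lambda}\sum_{y,y'}f(x'-x)f(y'-y)Y(x,y)Y(x',y'),$$
and a tensor product of positive semidefinite kernels is positive semidefinite. For a cluster kernel,
$$Q_f(X)=\langle f,T_Xf\rangle=\|\bar Xf\|^2+Q_f(X-\bar X).\tag{6}$$

By BK, the covariance of the events $0\leftrightarrow y$ and $u\leftrightarrow y'$ is at most $\tau(0,u,y,y')$. Hence Lemma 7 gives
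$$Q_f(X_*-P)\le C_1\mathcal D(f).\tag{7}$$

**Lemma 8.** *Let $X$ be a cluster kernel, $f\in\mathcal C$, $t\ge0$ and $f''=(f-t)_+$. Then*
$$Q_f(X)\le\|f\|^2-\tfrac12\mathcal D_X(f)+t^2\|\sigma_X\|_1+2t\langle\sigma_X,f''\rangle+\mathbb E\big[\phi_0\langle f'',Xf''\rangle\big].$$

*Proof.* With $f^y=f(\cdot-y)$, we have $Q_f(X)=\sum_y\mathbb E[X(0,y)\langle f,Xf^y\rangle]$. Positive semidefiniteness gives $2\langle f,Xf^y\rangle\le\langle f,Xf\rangle+\langle f^y,Xf^y\rangle$. By translation invariance the two terms contribute equally, so
$$Q_f(X)\le\mathbb E\big[\phi_0\langle f,Xf\rangle\big].$$

Write $f=f'+f''$ with $f'=\min(f,t)$. Then $\langle f',Xf'\rangle=\sum_u\phi_uf'(u)^2-\mathcal V$, where
$$\mathcal V=\sum_{\text{clusters }A}\phi(|A|)\,\min_{a\in\mathbb R}\sum_{u\in A}(f'(u)-a)^2 .$$
Merging clusters can only increase $\mathcal V$, and $\mathbb E\mathcal V=\mathcal D_X(f')$. By FKG, $\mathbb E[\phi_0\mathcal V]\ge\mathcal D_X(f')$. Hence
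$$\mathbb E\big[\phi_0\langle f',Xf'\rangle\big]\le\|f'\|^2+t^2\|\sigma_X\|_1-\mathcal D_X(f').$$

Next, $(Xf')(u)\le t\phi_u$, and $f'=t$ on the support of $f''$. So
$$2\,\mathbb E\big[\phi_0\langle f'',Xf'\rangle\big]\le2\langle f',f''\rangle+2t\langle\sigma_X,f''\rangle .$$

Finally, $\|f'\|^2+2\langle f',f''\rangle=\|f\|^2-\|f''\|^2$, and (5) gives
$$\mathcal D_X(f')+\|f''\|^2\ge\mathcal D_X(f')+\mathcal D_X(f'')\ge\tfrac12\mathcal D_X(f).$$
Combining these estimates proves the lemma. ∎

### 4.2 Averaging over volume scales

Fix an integer $k\ge1$ and suppose $\chi\ge4^{k+1}$. The function $M(h)/h$ decreases continuously from $\chi$ to $0$. We can therefore choose $h_1>\dots>h_k$ such that, with $M_j=M(h_j)$,
$$M_j/h_j=\chi_j:=4^{j-k-2}\chi .$$
Since $\chi_j\ge1$, we have $h_j\le1$.

Put $v_j=\chi_j/M_j^2$, which plays the role of a correlation volume. Then $v_1\ge1$ and $v_{j+1}\ge4v_j$. Let $X_j$ be the cluster kernel with $\phi(n)=(1-e^{-h_jn})/M_j$. It satisfies
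$$X_j(x,y)\le\mathbf 1(y\in K_x)/\chi_j.\tag{8}$$

**Proposition 9.** *Let $W=\frac1k\sum_{j=1}^kX_j$. There is $C_2$, depending only on $d$, such that for all $f\in\mathcal C$,*
$$Q_f(W)\le\|f\|^2-\tfrac12\mathcal D_W(f)+\frac{C_2}k\,\mathcal D(f).$$

*Proof.* Choose nested sets $\emptyset=V_0\subset V_1\subset\dots\subset V_k$, where $V_j$ consists of $\lfloor v_j\rfloor$ points at which $f$ is largest. Put
$$U_j=V_j\setminus V_{j-1},\qquad b_j=\|f\mathbf 1_{U_j}\|,\qquad B_j=\sum_{i\le j}2^{i-j}b_i .$$

Fix $j$, and apply Lemma 8 to $X_j$ with $t=\max_{u\notin V_j}f(u)$. Then $f''$ is supported on $V_j$. Since $|U_j|\ge v_j/4$,
$$t^2v_j\le4b_j^2\le4B_j^2.\tag{9}$$

Let $r=\sqrt{\tau_{h_j}}$. For $i\le j$ we have $\tau\le r^2\le\tau_{h_i}$. So Lemma 5 gives, for every $x$,
$$\sum_{u\in U_i}\tau(u-x)\le\sum_{u\in U_i}r(u-x)^2\le M_i^2v_i+4\chi_i=5\chi_i .$$
Apply Cauchy–Schwarz on each $U_i$ and sum over $i\le j$. This yields
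$$\sup_x\sum_uf''(u)\,r(u-x)\le\sqrt{5\chi_j}\,B_j.\tag{10}$$
The row-sum bound above also gives $\langle f''\mathbf 1_{U_i},\tau*(f''\mathbf 1_{U_i})\rangle\le5\chi_ib_i^2$. Since $\tau$ is positive-definite, the triangle inequality yields
$$\langle f'',\tau*f''\rangle\le5\chi_jB_j^2.\tag{11}$$

We now bound the three error terms of Lemma 8, writing $\sigma=\sigma_{X_j}$.

*First term.* Given the percolation configuration, $M_j\phi_u$ is the probability that $K_u$ contains a green vertex. By FKG for the colours,
$$M_j^2\big(1+\sigma(u)\big)\le\mathbb P(0\leftrightarrow\star,\ u\leftrightarrow\star).\tag{12}$$
The right side is at most $\tau_{h_j}(u)$, so Lemma 5 gives $\|\sigma\|_1\le4v_j$. By (9), $t^2\|\sigma\|_1\le16B_j^2$.

*Second term.* Apply (1) to $0,u,\star$. It bounds the right side of (12) by $\sqrt8\,M_jr(u)$, so $\sigma\le\sqrt8\,r/M_j$. By (10) and (9),
$$2t\langle\sigma,f''\rangle\le2t\sqrt{40v_j}\,B_j\le26B_j^2 .$$

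*Third term.* By (8), $\mathbb E[\phi_0X_j(u,v)]\le\mathbb P(0\leftrightarrow\star,\ v\in K_u)/(M_j\chi_j)$. When $K_u\ne K_0$ the two connections are disjoint, and we apply BK. When $K_u=K_0$ we apply (2) to $0,u,v,\star$. This gives
$$\chi_j\,\mathbb E[\phi_0X_j(u,v)]\le\tau(u-v)+12\big[r(u)r(v)+r(u)r(u-v)+r(v)r(u-v)\big].$$
By (10) and (11), $\mathbb E[\phi_0\langle f'',X_jf''\rangle]\le(5+180)B_j^2$.

Altogether,
$$Q_f(X_j)\le\|f\|^2-\tfrac12\mathcal D_{X_j}(f)+227B_j^2.\tag{13}$$

The sum of these errors over $j$ is bounded independently of $k$. Indeed, Young's inequality gives
$$\sum_{j=1}^kB_j^2\le4\sum_{j=1}^kb_j^2=4\sum_{u\in V_k}f(u)^2 .$$
Take $\lambda=M_k^2/\chi<1/4$. By Lemma 5, $\sum(P-\lambda)_+\le4\chi_k/\chi=1/4$. Also $|V_k|\le1/\lambda$. So Lemma 6(b) gives $\sum_jB_j^2\le C\mathcal D(f)$. Now average (13) over $j$, using the convexity of $Q_f$ and the identity $\mathcal D_W=\frac1k\sum_j\mathcal D_{X_j}$. ∎

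**Proposition 10.** *There are $c,C>0$, depending only on $d$, such that whenever $\chi\ge C$ some cluster kernel $X$ satisfies*
$$X(x,y)\le\frac C\chi\,\mathbf 1(y\in K_x),\qquad\langle f,T_Xf\rangle\le\|f\|^2-c\,\mathcal D(f)\quad\text{for all }f\in\mathcal C .$$

*Proof.* Take $X=(1-\alpha)W+\alpha X_*$ with $0<\alpha\le1/2$. Let $a=Q_f(W-\bar W)^{1/2}$ and $b=Q_f(X_*-P)^{1/2}$. By (5), (6), (7) and Proposition 9,
$$a^2\le\tfrac32\mathcal D_W(f)+\tfrac{C_2}k\mathcal D(f),\qquad b^2\le C_1\mathcal D(f).$$
Use (6), the triangle inequality for $Q_f^{1/2}$, and $2\alpha ab\le a^2/6+6\alpha^2b^2$:
$$\begin{aligned}
Q_f(X)&\le(1-\alpha)\|\bar Wf\|^2+\alpha\|Pf\|^2+\big((1-\alpha)a+\alpha b\big)^2\\
&\le(1-\alpha)Q_f(W)+\alpha\|Pf\|^2+\tfrac16a^2+7\alpha^2b^2\\
&\le\|f\|^2-\Big(\alpha-\frac{2C_2}k-7C_1\alpha^2\Big)\mathcal D(f).
\end{aligned}$$
In the last line we dropped the term in $\mathcal D_W(f)$, whose coefficient is $\frac14-\frac{1-\alpha}2\le0$.

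Choose $\alpha$ with $7C_1\alpha\le1/4$, and then $k\ge8C_2/\alpha$. The bracket is then at least $\alpha/2$. By (8), $X\le4^{k+1}X_*$ entrywise. ∎

## 5. Proof of Theorem 2

Since $q\le1$, the hypothesis forces $\chi\ge C_d$, so Proposition 10 applies. Take $X$ from it, and write $T=T_X$ and $\sigma=\sigma_X$. Let $X^{(n)}$ be the copy of $X$ built from layer $n$.

For a random finitely supported $Z\ge0$ with $\mathbb E\|Z\|_1^2<\infty$, put
$$a_Z(u)=\mathbb E\sum_xZ(x)Z(x+u).$$
Then $a_Z\in\mathcal C$ and $\|a_Z\|_1=\mathbb E\|Z\|_1^2$. If $Z$ is independent of $X$, expanding the sum shows that $a_{XZ}=Ta_Z$. In particular $T^n\delta\in\mathcal C$ for all $n$.

**Step 1: the Green function of $T$.** Let $G=\sum_{n=1}^NT^n\delta\in\mathcal C$. Since $G-TG\le T\delta$ pointwise, Proposition 10 gives
$$c\,\mathcal D(G)\le\langle G,T\delta\rangle .$$
By (1),
$$(T\delta)(v)\le C\chi^{-2}\sum_y\tau(0,y,y+v)\le C\chi^{-1/2}g(v)\rho(v).$$
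Since $\|g\|=1$, Cauchy–Schwarz, (4) and Lemma 6(a) give
$$\langle G,T\delta\rangle\le C\chi^{-1/2}\|G\rho\|\le C\chi^{-1/2}\mathcal D(G)^{1/2}.$$
Hence $\mathcal D(G)$ and $\langle G,T\delta\rangle=\sum_{n=2}^{N+1}T^n(0,0)$ are both at most $C/\chi$, uniformly in $N$. Also $T(0,0)=\sum_y\mathbb E[X(0,y)^2]\le C/\chi$. Thus
$$\mathcal D(G)\le C/\chi,\qquad\kappa:=\sum_{n\ge1}T^n(0,0)\le C/\chi.\tag{14}$$
Choose $C_d$ so large that $q\chi\ge C_d$ implies $q\ge2\kappa$.

**Step 2: weighted paths.** Let $\eta_n(y)$ be the indicator that the edge from $(y,n)$ to $(y,n+1)$ is open. Define
$$Z_0=\delta,\qquad Z_{n+1}(y)=q^{-1}\eta_n(y)\,(X^{(n)}Z_n)(y).$$
Then $\mathbb E\|Z_n\|_1=1$, and $Z_n(y)>0$ implies $(0,0)\leftrightarrow(y,n)$.

Let $f_n=a_{Z_n}$. Away from $0$ we have $f_{n+1}=Tf_n$, while $qf_{n+1}(0)=(Tf_n)(0)$. So $f_{n+1}\le Tf_n+f_{n+1}(0)\delta$. By induction,
$$f_n\le\sum_{m=0}^nf_m(0)\,T^{n-m}\delta,\qquad qf_n(0)\le\sum_{m=0}^{n-1}f_m(0)\,T^{n-m}(0,0)\quad(n\ge1).$$
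Let $s_N=\sum_{n=0}^Nf_n(0)$. Summing the second inequality gives $q(s_N-1)\le\kappa s_N$, so $s_N\le2$. The first inequality then gives $\sum_{n=0}^Nf_n\le2(\delta+G)$.

The row sums of $T$ are $1+\sigma$, so $\|f_{n+1}\|_1\le\|f_n\|_1+\langle\sigma,f_n\rangle+f_{n+1}(0)$. Summing over $n$,
$$\mathbb E\|Z_N\|_1^2\le2+2\sigma(0)+2\langle\sigma,G\rangle.\tag{15}$$

**Step 3: the second moment is bounded.** Put $m=(\mathbb E|K|^3/\chi^3)^{1/2}\ge1$. Given $K$ with $u\notin K$, the cluster $K_u$ is stochastically smaller than an unconditioned cluster. Therefore
$$\sigma(u)\le\mathbb E[\phi_0^2;\,u\in K]\le C\chi^{-2}\,\mathbb E[|K|^2;\,u\in K].$$
In particular $\sigma(0)\le Cm$, by Cauchy–Schwarz.

Let $\Gamma=\sum_{x,y\in K}G(y-x)$. By translation invariance, re-rooting $K$ at a uniformly chosen vertex preserves its law. Hence
$$\mathbb E\Big[|K|^2\sum_{u\in K}G(u)\Big]=\mathbb E\big[|K|\,\Gamma\big],\qquad\mathbb E\big[\Gamma^2/|K|\big]=\mathbb E\Big[\Gamma\sum_{u\in K}G(u)\Big]=\chi^2R(G).$$
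Lemma 7 and (14) give $\chi^2R(G)\le C\chi$. By Cauchy–Schwarz,
$$\langle\sigma,G\rangle\le C\chi^{-2}\big(\mathbb E|K|^3\big)^{1/2}\chi^{1/2}=Cm .$$

So (15) gives $\mathbb E\|Z_N\|_1^2\le Cm$, and therefore $\mathbb P(Z_N\not\equiv0)\ge1/(Cm)$ for every $N$. Letting $N\to\infty$ proves Theorem 2. ∎

## 6. Proof of Theorem 3

At the correlation length, layer $0$ has circuits with boundedly many closed edges. We repair these defects using layer $1$.

Let $p\in[1/4,1/2)$. Put $\Lambda_n(x)=x+[-n,n]^2$ and $\mathcal A_x(a,b)=\{y:a\le|y-x|\le b\}$. Let $E_n(x)$ be the event that $x$ is connected to $\partial\Lambda_n(x)$ within its layer. Write $\pi(n)=\mathbb P_p(E_n(0))$, with $\pi(0)=1$.

Let $L=L(p)$ be Kesten's correlation length: the first $n$ at which the crossing probability of an $n\times n$ square falls below a fixed small constant. We use the following standard facts, with constants uniform in $p$ (see [K2, N]; the exponent $1/2$ comes from the argument of [BK]).

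- **(P1)** For $1\le n\le L$, an $an\times n$ rectangle has a lengthwise open crossing with probability at least $c(a)>0$.
- **(P2)** For $1\le m\le n\le L$ and $|x-y|\le n$,
$$\pi(n)\ge c\sqrt{m/n}\,\pi(m),\qquad\mathbb P\big(E_n(x)\cap E_n(y)\big)\le C\pi(|x-y|)\pi(n).$$
- **(P3)** $\chi\le CL^2\pi(L)^2$.

By (P2), for $1\le n\le L$,
$$\sum_{|u|\le n}\pi(|u|)^i\le Cn^2\pi(n)^i\qquad(i=1,2).\tag{16}$$

Call $S\subset\mathbb Z^2$ *$(A,n)$-fat* if it has diameter at most $n$ and
$$|S|\ge n^2\pi(n)/A,\qquad J(S):=\sum_{x,y\in S}\pi(|x-y|)\le An^4\pi(n)^3 .$$
Call $(x,n)$ *$A$-good* if the following holds in layer $0$: every open path crossing $\mathcal A_x(20n,40n)$ is connected, within $\mathcal A_x(n,60n)$, to all vertices of some $(A,n)$-fat subset of $\mathcal A_x(10n,50n)$.

The next lemma is a variant of known bounds on the size of spanning clusters; compare [J].

**Lemma 11.** *For every $\eta>0$ there are $A,n_0$ such that $(x,n)$ is $A$-good with probability at least $1-\eta$ whenever $n_0\le n\le L$.*

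*Proof.* A path crossing $\mathcal A_x(20n,40n)$ crosses, in the short direction, one of a bounded number of $n\times3n$ or $3n\times n$ rectangles inside that annulus. By a union bound and symmetry it suffices to treat left–right crossings of $[0,n]\times[0,3n]$.

Let $\Gamma_1$ be the lowest open crossing, and let $\Gamma_{i+1}$ be the lowest one above and vertex-disjoint from $\Gamma_i$. Every open crossing meets some $\Gamma_i$. As $p\le1/2$, the crossing probability is bounded away from $1$, so by BK the expected number of the $\Gamma_i$ is bounded. It therefore suffices to attach a fat set to $\Gamma_i$, within distance $n$ of the rectangle, with conditional probability close to $1$.

Condition on $\Gamma_i=\Gamma$. The edges of the strip $[0,n]\times\mathbb Z$ above $\Gamma$ still have their product law. Resample all other edges, obtaining an unconditioned configuration $\tilde\omega$.

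Fix a large integer $t$ and let $\ell=\lfloor n/(20t)\rfloor$, which is positive if $n_0$ is large. For $1\le j\le t$, let $z_j$ be a highest vertex of $\Gamma$ with abscissa in $[(20j-10)\ell,(20j-9)\ell]$. Let $D_j$ be the set of vertices in these columns that are between $1$ and $\ell$ units higher than $z_j$. Then $D_j$ lies above $\Gamma$. The boxes $\Lambda_{5\ell}(z_j)$ are disjoint and lie inside the strip.

Let $S_j$ be the set of $y\in D_j$ for which $E_{4\ell}(y)$ holds in $\tilde\omega$. By (P2) and (16),
$$\mathbb E|S_j|\ge\ell^2\pi(4\ell),\qquad\mathbb E|S_j|^2\le C\ell^4\pi(4\ell)^2,\qquad\mathbb EJ(S_j)\le C\ell^4\pi(4\ell)^3\le Cn^4\pi(n)^3 .$$
Use Paley–Zygmund, (P1) and FKG, and then Markov's inequality. With probability at least an absolute constant $c$, all of the following hold:

- $|S_j|\ge\frac12\ell^2\pi(n)$;
- an $\tilde\omega$-open circuit in $\Lambda_{2\ell}(z_j)$ surrounds $\Lambda_\ell(z_j)$;
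- $J(S_j)\le C'n^4\pi(n)^3$.

On this event $S_j$ is $(A,n)$-fat, with $A=A(t)$. The circuit meets $\Gamma$ and also meets the arm from each $y\in S_j$. So each such $y$ has an $\tilde\omega$-open path to $\Gamma$ inside $\Lambda_{5\ell}(z_j)$. Until it first meets $\Gamma$, this path stays above $\Gamma$, and so it is open in the original configuration.

The $t$ attempts are independent, so all fail with probability at most $(1-c)^t$. Take $t$ large. ∎

**Lemma 12.** *Suppose $10\le n\le L$ and $qn^2\pi(n)^2\ge1$. Condition on a configuration of layer $0$ in which $(x,n)$ is $A$-good. Then any two given open crossings of $\mathcal A_x(20n,40n)$ are connected in $\mathcal A_x(n,60n)\times\{0,1\}$ with probability at least $c(A)>0$.*

*Proof.* Let $S$ and $S'$ be fat sets attached to the two crossings. Let $N$ count the $y\in S$ whose vertical edge is open and for which $E_n(y)$ holds in layer $1$. Define $N'$ likewise from $S'$. By (P2),
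$$\mathbb EN=q|S|\pi(n)\ge1/A,\qquad\mathbb EN^2\le\mathbb EN+Cq^2\pi(n)J(S)\le(A+CA^3)(\mathbb EN)^2 .$$
So $\mathbb P(N>0)\ge c(A)$, and the same holds for $N'$.

Take a square grid of mesh $r=\lfloor n/10\rfloor$. Let $F$ be the event that every $3r\times r$ and $r\times3r$ grid rectangle in $\mathcal A_x(n,60n)$ is crossed lengthwise in layer $1$. By (P1) and FKG, $\mathbb P(F)\ge c$. On $F$, every grid square meeting $\mathcal A_x(10n,50n)$ is surrounded by an open circuit of diameter at most $3r$, and the circuits of adjacent squares intersect. Every arm counted by $N$ or $N'$ meets one of these circuits.

The events $F$, $\{N>0\}$ and $\{N'>0\}$ are increasing, so FKG completes the proof. ∎

*Proof of Theorem 3.* By (P3), taking the constant in the hypothesis large ensures that $p\ge1/4$ and that $L$ is as large as we wish. Fix a small $\varepsilon>0$.

**Coarse graining.** For $z\in2L\mathbb Z^2$, choose a circuit $\Gamma_z$ surrounding $z$ in $\mathcal A_z(2L,3L)$, in layer $0$, with as few closed edges as possible. By planar duality and Menger's theorem, this minimum equals the maximal number of edge-disjoint dual-open crossings of the annulus. By (P1) and BK, there is $k=k(\varepsilon)\ge1$ such that it exceeds $k$ with probability at most $\varepsilon$.

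When $\Gamma_z$ has at most $k$ closed edges, choose an open arc $\zeta_z\subset\Gamma_z$ of diameter at least $L/k$. Make both choices by a fixed rule depending only on the edges of the annulus.

Declare the edge between neighbours $z,z'\in2L\mathbb Z^2$ *occupied* if $\zeta_z$ and $\zeta_{z'}$ are defined and are connected in $(\Lambda_{5L}(z)\cup\Lambda_{5L}(z'))\times\{0,1\}$. This process has bounded range of dependence, and an infinite occupied path yields an infinite open cluster. By [LSS], such a process percolates if its marginals are close enough to $1$. So it suffices to show that $zz'$ is occupied with probability at least $1-4\varepsilon$.

**Most scales are good everywhere.** Let $w$ be a large integer, and put
$$m=(2k+2)w,\qquad r_0=\lfloor100^{-m}L/k\rfloor,\qquad r_i=100^ir_0\quad(0\le i\le m).$$
Let $\mathcal Z=r_0\mathbb Z^2\cap(\Lambda_{4L}(z)\cup\Lambda_{4L}(z'))$, so that $|\mathcal Z|\le Ck^2100^{2m}$.

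For fixed $x$, the events that $(x,r_i)$ is $A$-good, $0\le i<m$, depend on disjoint annuli and are independent. By Lemma 11, the probability that some $x\in\mathcal Z$ has at least $w/2$ indices that are not good is at most
$$Ck^2\,100^{2m}\,2^m\,\eta^{w/2}.$$
Choose $\eta$, depending only on $k$, so that this is at most $Ck^22^{-w}$ for all $w$. This fixes $A$ independently of $w$.

**Repairing the defects.** Condition on a configuration of layer $0$ in which $\zeta_z,\zeta_{z'}$ are defined and the exceptional event above does not occur. The circuits $\Gamma_z$ and $\Gamma_{z'}$ intersect. Deleting the closed edges from their union leaves at most $2k+1$ connected pieces.

Among the $2k+2$ intervals $[r_a,r_{a+w})$ with $a\in\{0,w,\dots,m-w\}$, choose one that contains the diameter of no piece. Call a piece *large* if its diameter is at least $r_{a+w}$. The pieces containing $\zeta_z$ and $\zeta_{z'}$ are large. All pieces that are not large have diameter less than $r_a$. So these two pieces are linked by a chain of at most $2k+1$ large pieces, with consecutive pieces at distance at most $2kr_a$.

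For each consecutive pair, choose $x\in\mathcal Z$ within distance $(2k+1)r_a$ of both pieces. Both pieces cross $\mathcal A_x(20r_i,40r_i)$ for every $i$ with $a+k\le i<a+w$, and at least $w/2-k$ of these indices are good. Apply Lemma 12 independently at these scales. Provided that $qr_i^2\pi(r_i)^2\ge1$ for all $i$, the conditional probability that some consecutive pair remains unconnected is at most
$$2k\,(1-c(A))^{w/2-k}.$$
All these connections lie in the region allowed for the edge $zz'$. Choose $w$ so that this bound and $Ck^22^{-w}$ are both at most $\varepsilon$.

With $k$ and $w$ fixed, (P3) gives
$$qr_i^2\pi(r_i)^2\ge qr_0^2\pi(L)^2\ge c(k,w)\,q\chi .$$
If $q\chi$ exceeds a sufficiently large absolute constant, this is at least $1$, and also $r_0\ge\max(n_0,10)$. Then $zz'$ is occupied with probability at least $1-4\varepsilon$. This proves Theorem 3 and completes the proof of Theorem 1. ∎
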